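\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}

\title{Principal spectral theory of almost periodic nonlocal dispersal equations: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Onyido and Shen proved that the top Lyapunov exponent of a nonlocal dispersal equation with almost periodic time dependence equals one of its two generalized principal eigenvalues, and equals both when the coefficient is a uniform limit of periodic functions. We give a short proof based on the comparison principle. One explicit test function bounds both generalized principal eigenvalues, and a Harnack type inequality shows that the bounds meet. No eigenfunction, ergodic theorem or periodic approximation is needed. The argument gives equality for every almost periodic coefficient on a bounded domain, and for coefficients on $\RR^N$ that are almost periodic in both variables. This answers a question of Onyido and Shen. An example shows that the spatial hypothesis on $\RR^N$ cannot be dropped.

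\section{Introduction}

We consider the linear nonlocal dispersal equation
\begin{equation}\label{eq}
\p_t u=\int_D\kappa(y-x)u(t,y)\,dy+a(t,x)u,\qquad x\in\bar D,
\end{equation}
where $D$ is either $\RR^N$ or a bounded domain (a connected open set) in $\RR^N$. The standing hypotheses are the following.

\medskip
\noindent{\bf (H1)} $\kappa:\RR^N\to[0,\infty)$ is bounded and continuous, $\kappa(0)>0$, and $\int_{\RR^N}\kappa=1$.

\medskip
\noindent{\bf (H2)} $a$ is bounded and uniformly continuous on $\RR\times\bar D$. For each $\e>0$ there is $\ell>0$ such that every interval of length $\ell$ contains a $\tau$ with $\sup_{t,x}|a(t+\tau,x)-a(t,x)|\le\e$.

\medskip
Equation \eqref{eq} is the linearization at zero of population models with long range dispersal, and its growth rate governs persistence and extinction \cite{OS2}. Even for time independent $a$, this rate need not be an eigenvalue with a positive eigenfunction \cite{Co1}. One therefore works with Lyapunov exponents \cite{HSV2}, or with generalized principal eigenvalues defined through test functions \cite{BCV,Co1}. For periodic or time independent coefficients, the relations among these quantities are studied in \cite{BCV,HSV2,RS,SLLY} and, for systems, in \cite{WZ,ZZ}.

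The almost periodic case is due to Onyido and Shen \cite{OS1}. Their central result, \cite[Theorem 1.2]{OS1}, identifies the generalized principal eigenvalues with the top Lyapunov exponent. Its proof uses the subadditive ergodic theorem on the hull of $a$, the periodic spectral theory of \cite{HSV2,RS}, and a perturbation of $a$ to a coefficient for which a principal eigenfunction exists. Our purpose is to prove this result without those tools. The other four theorems of \cite{OS1} are recovered as well.

We fix notation in subsection 1.1, state the results in subsection 1.2, and compare them with earlier work in subsection 1.3.

\subsection{Notations and definitions}

Let $X$ and $\mathcal X$ be the spaces of bounded, uniformly continuous functions on $\bar D$ and on $\RR\times\bar D$, with the supremum norm. Put
$$
(Kv)(x)=\int_D\kappa(y-x)v(y)\,dy,\qquad L\phi=-\p_t\phi+K\phi+a\phi .
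$$
Since translations are continuous in $L^1(\RR^N)$, $K$ maps $X$ into itself, and $\|K\|\le1$. Thus \eqref{eq} is a linear ordinary differential equation in $X$ with a norm continuous coefficient. Its solution operator is denoted by $\Phi(t,s)=\Phi(t,s;a)$, $t\ge s$. We omit the argument $a$ when it is clear.

\begin{definition}
The {\it top Lyapunov exponents} are
$$
\lambda_{PL}(a)=\limsup_{t-s\to\infty}\frac{\ln\|\Phi(t,s)\|}{t-s},\qquad
\lambda'_{PL}(a)=\liminf_{t-s\to\infty}\frac{\ln\|\Phi(t,s)\|}{t-s}.
$$
\end{definition}

\begin{definition}
The family $\Phi_\lambda(t,s)=e^{-\lambda(t-s)}\Phi(t,s)$ has an {\it exponential dichotomy} if there are $C,\beta>0$ and continuous projections $P(s)$ such that, for $t\ge s$, $\Phi_\lambda(t,s)P(s)=P(t)\Phi_\lambda(t,s)$, the operator $\Phi_\lambda(t,s)$ maps the range of $P(s)$ isomorphically onto that of $P(t)$, and
$$
\|\Phi_\lambda(t,s)(I-P(s))\|\le Ce^{-\beta(t-s)},\qquad
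\|\Phi_\lambda(t,s)^{-1}P(t)\|\le Ce^{-\beta(t-s)}.
$$
The {\it principal dynamical spectrum point} $\lambda_{PD}(a)$ is the supremum of the $\lambda\in\RR$ for which there is no such dichotomy.
\end{definition}

A {\it test function} is a nonnegative $\phi\in\mathcal X$ such that $\phi(\cdot,x)$ is locally absolutely continuous for each $x$. Inequalities for $L\phi$ are required for each $x$ and a.e.\ $t$.

\begin{definition}
The {\it generalized principal eigenvalues} are $\lambda_{PE}(a)=\sup\Lambda_{PE}(a)$ and $\lambda'_{PE}(a)=\inf\Lambda'_{PE}(a)$, where, with $\phi$ ranging over test functions,
\begin{align*}
\Lambda_{PE}(a)&=\{\lambda\mid L\phi\ge\lambda\phi\ \text{for some $\phi$ with}\ \textstyle\inf_t\phi(t,x_0)>0\ \text{at some }x_0\in\bar D\},\\
\Lambda'_{PE}(a)&=\{\lambda\mid L\phi\le\lambda\phi\ \text{for some $\phi$ with}\ \textstyle\inf_{t,x}\phi(t,x)>0\}.
\end{align*}
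\end{definition}

These are the definitions of \cite{OS1}. Absolute continuity of $\phi$ and boundedness of $a$ are implicit there and are made explicit in \cite{OS2}.

By the mean value theorem for almost periodic functions \cite[Chapter 2]{LZ}, the limit
$$
\hat a(x)=\lim_{T\to\infty}\frac1T\int_s^{s+T}a(t,x)\,dt
$$
exists uniformly in $(s,x)$ and does not depend on $s$. We write $\bar a$ for the mean of $\hat a$ over $D$. When $D=\RR^N$ and (H3) below holds, this means $\bar a=\lim_{q\to\infty}q^{-N}\int_{[0,q]^N}\hat a$.

\subsection{Main results}

Hypotheses (H1) and (H2) are in force throughout. Some statements also require

\medskip
\noindent{\bf (H3)} Either $D$ is bounded, or $D=\RR^N$ and for each $\e>0$ there is $\rho>0$ such that every ball of radius $\rho$ contains a $\xi$ with $\sup_{t,x}|a(t,x+\xi)-a(t,x)|\le\e$.

\begin{theorem}[Lyapunov exponents]\label{thm1}\mbox{}
\begin{enumerate}
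\item $\displaystyle\lambda'_{PL}(a)=\lambda_{PL}(a)=\lim_{t-s\to\infty}\frac{\ln\|\Phi(t,s)u_0\|}{t-s}$ for every $u_0\in X$ with $\inf u_0>0$.
\item $\lambda_{PD}(a)=\lambda_{PL}(a)$.
\end{enumerate}
\end{theorem}

The next theorem is the main one.

\begin{theorem}[Generalized principal eigenvalues]\label{thm2}\mbox{}
\begin{enumerate}
\item $\lambda'_{PE}(a)=\lambda_{PL}(a)$.
\item $\lambda_{PE}(a)\le\lambda_{PL}(a)$, with equality if {\rm(H3)} holds.
\item If $a$ is independent of $x$, then $\lambda_{PE}(a)=\lambda'_{PE}(a)=\lambda_{PL}(a)=\hat a+\lambda_{PL}(0)$.
\end{enumerate}
\end{theorem}

The third theorem collects consequences of the proof.

\begin{theorem}[Time and space variations; special test functions]\label{thm3}\mbox{}
\begin{enumerate}
\item $\lambda_{PE}(a)\ge\sup_D\hat a$ and $\lambda_{PL}(a)\ge\lambda_{PL}(\hat a)\ge\sup_D\hat a$. Under {\rm(H3)}, $\lambda_{PE}(a)\ge\lambda_{PE}(\hat a)$.
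\item If $D$ is bounded and $\kappa$ is even, then $\lambda_{PE}(a)=\lambda_{PL}(a)\ge\bar a+|D|^{-1}\int_D\int_D\kappa(y-x)\,dy\,dx$.
\item If $D=\RR^N$ and {\rm(H3)} holds, then $\lambda_{PE}(a)=\lambda_{PL}(a)\ge\bar a+1$.
\item Assume {\rm(H3)}. If $a$ is periodic in $t$, or independent of $t$, then $\lambda_{PE}(a)$ and $\lambda'_{PE}(a)$ are unchanged when the test functions are required to have the same period, or to be independent of $t$, respectively.
\end{enumerate}
\end{theorem}

\subsection{Remarks}

\begin{itemize}
\item[1.] Theorems \ref{thm1} and \ref{thm2} contain Theorems 1.1 and 1.2 of \cite{OS1}, and Theorem \ref{thm3} contains Theorems 1.3--1.5 there. Indeed, (H1) is weaker than the kernel hypothesis of \cite{OS1}. For equality in Theorem \ref{thm2}(2), that paper assumes that $a$ is a uniform limit of functions periodic in $t$, and also in $x$ if $D=\RR^N$. This implies (H3): use the period lattice of an $\e/2$-approximation. Uniform almost periodicity in each $x_i$ also implies (H3): add $\e/N$-almost periods along the axes.

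\item[2.] Whether $\lambda_{PE}=\lambda'_{PE}$ without periodic approximability is asked in \cite[subsection 1.3]{OS1} and again in \cite[Remark 1.1]{OS2}. Theorem \ref{thm2} gives a positive answer under (H3). Section 6 shows that the answer is negative under (H2) alone.

\item[3.] The test function in Lemma \ref{window} truncates an integral over $(-\infty,t)$ that is used in \cite{OS1} to bound $\lambda'_{PE}$. Such a truncation is the continuous analogue of the sum $\sum_{k<n}r^{-k}A^kv$, familiar from the Collatz--Wielandt theory of positive operators. It needs no convergence argument, and it also bounds $\lambda_{PE}$. The main new estimate is Lemma \ref{harnack}. It replaces the existence theory for principal eigenfunctions, which is used in \cite{OS1} and also in the recent treatments \cite{WZ,ZZ} of periodic and autonomous systems.

\item[4.] The closest result in spirit is that of Berestycki, Nadin and Rossi \cite{BNR}. For parabolic operators on bounded domains, they express generalized principal eigenvalues as uniform growth rates, using the Floquet bundle and Harnack theory of \cite{HPS}. Harnack inequalities for stationary nonlocal equations were proved by Coville \cite{Co2}. Section 2 is standard. The logarithmic averaging in section 5 is a known device, see \cite{HSV1}. The example in section 6 relies on a drift, which is known to separate generalized principal eigenvalues of elliptic operators \cite{BR}.
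\end{itemize}

Section 2 contains two basic facts on positivity. Sections 3 and 4 prove Theorems \ref{thm1} and \ref{thm2}. Section 5 proves Theorem \ref{thm3}, and section 6 gives the example.

\section{Preliminary}

Adding a constant $c$ to $a$ multiplies $\Phi(t,s)$ by $e^{c(t-s)}$ and adds $c$ to each exponent and eigenvalue defined above. In sections 2--5 we may therefore assume that $a\ge0$. We put $b=1+\|a\|$.

\begin{proposition}[Comparison principle]\label{comp}
Let $t\ge s$ and $v\in X$.
\begin{enumerate}
\item Let $w\in C([s,t],X)$ be absolutely continuous in time for each $x$. If $\p_tw\le Kw+aw$ a.e.\ and $w(s)\le v$, then $w(t)\le\Phi(t,s)v$. The same holds with all inequalities reversed.
\item If $v\ge0$, then $v\le e^{(t-s)K}v\le\Phi(t,s)v\le e^{b(t-s)}\|v\|$. In particular, $\Phi(t,s)$ is positive and $\|\Phi(t,s)\|=\|\Phi(t,s)1\|$.
\item If $v\ge0$, $0\le\tilde a\in\mathcal X$ and $\|a-\tilde a\|\le\e$, then $\Phi(t,s;a)v\le e^{\e(t-s)}\Phi(t,s;\tilde a)v$.
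\end{enumerate}
\end{proposition}

\begin{proof}
The function $z(r)=w(r)-\Phi(r,s)v$ satisfies $\|z^+(r)\|\le b\int_s^r\|z^+(\sigma)\|\,d\sigma$, so $z^+=0$ by Gronwall's inequality. Changing signs gives the reversed statement. For (2), apply (1) to $e^{(r-s)K}v$ and $e^{b(r-s)}\|v\|$. For (3), apply (1) with coefficient $\tilde a$ to $e^{-\e(r-s)}\Phi(r,s;a)v$.
\end{proof}

\begin{lemma}\label{spread}
For each $R>0$ there is $c_R>0$ such that, for all $t\in\RR$, $x\in\bar D$ and $0\le v\in X$,
$$
(\Phi(t,t-1)v)(x)\ge c_R\int_{D\cap B(x,R)}v(y)\,dy .
$$
\end{lemma}

\begin{proof}
Proposition \ref{comp}(2) gives $\Phi(t,t-1)v\ge K^nv/n!$ for every $n$. The operator $K^n$ has the continuous kernel $k_n\ge0$ given by
$$
k_1(x,y)=\kappa(y-x),\qquad k_{n+1}(x,z)=\int_Dk_n(x,y)\kappa(z-y)\,dy .
$$
Let $\kappa>0$ on $B(0,r)$. If $k_n(x,y)>0$, then $k_{n+1}(x,z)>0$ for all $z\in\bar D\cap B(y,r)$, because every neighborhood of $y$ meets $D$ in a set of positive measure. Since $k_1(x,x)>0$ and $\bar D$ is connected, the relatively open sets $\{k_n>0\}$ increase to $\bar D\times\bar D$. So on any given compact subset, some $k_n$ has a positive minimum. If $D$ is bounded, take the set $\bar D\times\bar D$. If $D=\RR^N$, take $\{0\}\times\overline{B(0,R)}$ and use $k_n(x,y)=k_n(0,y-x)$.
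\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $u(t,x;s)=(\Phi(t,s)1)(x)$. Then $1\le u\le e^{b(t-s)}$, and $u$ is nondecreasing in $t$. For $T>0$ put
$$
m(T)=\inf_{s,x}u(s+T,x;s),\qquad M(T)=\sup_{s,x}u(s+T,x;s)=\sup_s\|\Phi(s+T,s)\|.
$$
We first place four of the spectral quantities between the growth rates of $m$ and $M$.

\begin{lemma}\label{window}
For every $T>0$,
\begin{equation}\label{chain}
\frac{\ln m(T)}T\le\lambda_{PE}\le\lambda'_{PL}\le\lambda_{PL}\le\lambda'_{PE}\le\frac{\ln M(T)}T .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\in\RR$ define
\begin{equation}\label{phi}
\phi(t,x)=\int_{t-T}^te^{-\lambda(t-s)}u(t,x;s)\,ds .
\end{equation}
Differentiating in $t$ gives
\begin{equation}\label{identity}
(L\phi-\lambda\phi)(t,x)=e^{-\lambda T}u(t,x;t-T)-1 .
\end{equation}
The right side is nonnegative if $e^{\lambda T}=m(T)$ and nonpositive if $e^{\lambda T}=M(T)$. The function $\phi$ lies between two positive constants and $\p_t\phi$ is bounded. The outer inequalities in \eqref{chain} thus follow once $\phi$ is known to be uniformly continuous in $x$, uniformly in $t$. To see this, let $d(t)=u(t,x;s)-u(t,y;s)$. Then $d(s)=0$, and on $[s,s+T]$
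$$
|d'|\le b|d|+e^{bT}\Big(\|\kappa(\cdot-x)-\kappa(\cdot-y)\|_{L^1}+\sup_\tau|a(\tau,x)-a(\tau,y)|\Big).
$$
The bracket tends to $0$ uniformly as $|x-y|\to0$, so Gronwall's inequality gives the required continuity.

Now let $\psi$ be a test function for some $\lambda\in\Lambda_{PE}$, with $\inf_t\psi(t,x_0)>0$. Proposition \ref{comp}(1), applied to $e^{\lambda(t-s)}\psi$, gives
\begin{equation}\label{sub}
e^{\lambda(t-s)}\psi(t,x_0)\le\|\psi\|\,u(t,x_0;s).
\end{equation}
Hence $\lambda\le\lambda'_{PL}$. If instead $\psi$ is a test function for some $\lambda\in\Lambda'_{PE}$, the reversed comparison gives $(\inf\psi)\,u(t,x;s)\le e^{\lambda(t-s)}\|\psi\|$. Hence $\lambda_{PL}\le\lambda$.
\end{proof}

Next, almost periodicity makes the initial time irrelevant.

\begin{lemma}\label{shift}
For each $\e>0$ there is $C$ such that $M(T)\le Ce^{\e T}\|\Phi(s+T,s)\|$ for all $s\in\RR$ and $T>0$.
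\end{lemma}

\begin{proof}
Given $r,s\in\RR$, choose $\tau$ as in (H2) with $\sigma=s+\tau\in[r,r+\ell]$. Since $\Phi(\sigma+T,\sigma;a)=\Phi(s+T,s;a(\cdot+\tau,\cdot))$, the monotonicity of $u$ and Proposition \ref{comp} give
$$
\|\Phi(r+T,r)\|\le\|\Phi(\sigma+T,r)\|\le\|\Phi(\sigma+T,\sigma)\|\,\|\Phi(\sigma,r)\|\le e^{\e T}\|\Phi(s+T,s)\|\,e^{b\ell}.
$$
Take the supremum over $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) Lemma \ref{shift} gives $\limsup_{T\to\infty}T^{-1}\ln M(T)\le\lambda'_{PL}$. By \eqref{chain},
\begin{equation}\label{upper}
\lambda'_{PL}=\lambda_{PL}=\lambda'_{PE}=\lim_{T\to\infty}\frac{\ln M(T)}T .
\end{equation}
It remains to note that $(\inf u_0)\|\Phi(t,s)\|\le\|\Phi(t,s)u_0\|\le\|u_0\|\,\|\Phi(t,s)\|$.

(2) If $\lambda>\lambda_{PL}$, then $\Phi_\lambda$ has an exponential dichotomy with $P\equiv0$. Now suppose that $\Phi_\lambda$ has one for some $\lambda$. If $P\equiv0$, then $\lambda_{PL}\le\lambda-\beta$. Otherwise there is $v\ne0$ in the range of some $P(s)$, and $\|v\|\le Ce^{-\beta(t-s)}\|\Phi_\lambda(t,s)v\|$ gives $\lambda_{PL}\ge\lambda+\beta$. So there is no dichotomy at $\lambda=\lambda_{PL}$, and $\lambda_{PD}=\lambda_{PL}$.
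\end{proof}

\section{Proof of Theorem \ref{thm2}}

To close the gap in \eqref{chain}, we compare the values of $u$ at different points. Since only exponential rates matter, we can afford a subexponential loss.

\begin{lemma}[Harnack type inequality]\label{harnack}
Assume {\rm(H3)}. For each $\e>0$ there is $C$ such that
$$
u(t,x;s)\le Ce^{\e(t-s)}u(t,z;s)\qquad\text{for all } t\ge s \text{ and } x,z\in\bar D .
$$
\end{lemma}

\begin{proof}
We write $u(t,x)$ for $u(t,x;s)$. No constant below depends on $s,t,x,z$. Choose $\delta>0$ such that $|a(t,x)-a(t,y)|\le\e$ whenever $|x-y|<\delta$.

\smallskip
\noindent{\bf Case 1: $D$ is bounded.} The mass $I(t)=\int_Du(t,y)\,dy$ satisfies $I'\le bI$. For $t\ge s+1$, Lemma \ref{spread} with $R>\operatorname{diam}D$ gives $u(t,z)\ge c_RI(t-1)\ge c_Re^{-b}I(t)$. For $t\le s+1$ we have $1\le u\le e^b$. Hence there is $C_1$ such that
\begin{equation}\label{mass}
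I(t)\le C_1u(t,z)\qquad\text{for all } t\ge s,\ z\in\bar D .
\end{equation}
Let $|x-y|<\delta$ and $q(t)=u(t,x)/u(t,y)$. Then $q(s)=1$, and by \eqref{eq} and \eqref{mass},
$$
q'\le\big(a(t,x)-a(t,y)\big)q+\frac{(Ku)(t,x)}{u(t,y)}\le\e q+C_1\|\kappa\|_\infty .
$$
Therefore $u(t,x)\le C_2e^{\e(t-s)}u(t,y)$, where $C_2=1+C_1\|\kappa\|_\infty/\e$. Integrating over $y\in D\cap B(x,\delta)$ and using \eqref{mass} again, we get
$$
|D\cap B(x,\delta)|\,u(t,x)\le C_2e^{\e(t-s)}I(t)\le C_1C_2e^{\e(t-s)}u(t,z).
$$
The measure on the left is a positive continuous function of $x$ on the compact set $\bar D$, so it has a positive lower bound.

\smallskip
\noindent{\bf Case 2: $D=\RR^N$.} We may assume that $t\ge s+1$. Choose $\xi\in B(z-x,\rho)$ as in (H3). For $h\in B(\xi,\delta)$, the translate $u(\cdot,\cdot+h)$ solves \eqref{eq} with initial value $1$ and with the coefficient $a(\cdot,\cdot+h)$, which is within $2\e$ of $a$. By Proposition \ref{comp}(3),
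$$
u(t-1,x+h)\ge e^{-2\e(t-s)}u(t-1,x).
$$
The points $x+h$ lie in $B(z,R)$ with $R=\rho+\delta$. Lemma \ref{spread} therefore gives
$$
u(t,z)\ge c_R|B(0,\delta)|\,e^{-2\e(t-s)}u(t-1,x).
$$
Take the supremum over $x$ and use $\|u(t,\cdot)\|\le e^b\|u(t-1,\cdot)\|$. This proves the lemma with $2\e$ in place of $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) This is contained in \eqref{upper}.

(2) The inequality is part of \eqref{chain}. Under (H3), Lemmas \ref{shift} and \ref{harnack} give, for each $\e>0$, a constant $C$ such that
$$
M(T)\le Ce^{2\e T}m(T)\qquad\text{for all }T>0 .
$$
So the difference between the two ends of \eqref{chain} tends to $0$ as $T\to\infty$, and $\lambda_{PE}=\lambda_{PL}$.

(3) A coefficient independent of $x$ satisfies (H3), so the three numbers agree. Their value follows from $\Phi(t,0;a)=e^{\int_0^ta(\tau)d\tau}\,\Phi(t,0;0)$ and Theorem \ref{thm1}(1).
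\end{proof}

\section{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Let $x_0\in D$ and $\lambda<\hat a(x_0)$. Choose $T,\delta>0$ such that $\int_{t-T}^t(a(\tau,x)-\lambda)\,d\tau\ge0$ for all $t$ and all $x\in\bar D\cap B(x_0,\delta)$. Let $\chi\ge0$ be continuous and supported in $B(x_0,\delta)$, with $\chi(x_0)=1$. The test function
$$
\psi(t,x)=\chi(x)\int_{t-T}^te^{\int_s^t(a(\tau,x)-\lambda)d\tau}\,ds
$$
satisfies $\inf_t\psi(t,x_0)>0$ and
$$
L\psi-\lambda\psi=K\psi+\chi(x)\big(e^{\int_{t-T}^t(a(\tau,x)-\lambda)d\tau}-1\big)\ge0 .
$$
Hence $\lambda_{PE}(a)\ge\sup_D\hat a$. Applied to $\hat a$, this also gives $\lambda_{PL}(\hat a)\ge\lambda_{PE}(\hat a)\ge\sup_D\hat a$.

Next fix $\e>0$. By Theorem \ref{thm2}(1) there is a test function $\phi$ with $\inf\phi>0$ and $L\phi\le(\lambda_{PL}(a)+\e)\phi$. Divide this inequality by $\phi$, average over $t\in[0,S]$, and put $h(x)=S^{-1}\int_0^S\ln\phi(t,x)\,dt$, so that $h\in X$. The average of $\p_t\ln\phi$ is $O(1/S)$ uniformly in $x$. For large $S$, Jensen's inequality thus gives
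\begin{equation}\label{jensen}
\int_D\kappa(y-x)e^{h(y)-h(x)}\,dy+\hat a(x)\le\lambda_{PL}(a)+2\e\qquad\text{for all }x\in\bar D .
\end{equation}
The test function $e^h$ shows that $\lambda_{PL}(\hat a)=\lambda'_{PE}(\hat a)\le\lambda_{PL}(a)+2\e$. Let $\e\to0$. Under (H3) we conclude that $\lambda_{PE}(a)=\lambda_{PL}(a)\ge\lambda_{PL}(\hat a)\ge\lambda_{PE}(\hat a)$.

(2) Use $e^r\ge1+r$ in \eqref{jensen} and average over $x\in D$. Since $\kappa$ is even, the term $\int_D\int_D\kappa(y-x)(h(y)-h(x))\,dy\,dx$ vanishes. Let $\e\to0$ and apply Theorem \ref{thm2}(2).

(3) Argue as in (2), averaging over $[0,q]^N$. The term containing $h$ is now
$$
\int_{\RR^N}\kappa(z)\,q^{-N}\int_{[0,q]^N}\big(h(x+z)-h(x)\big)\,dx\,dz .
$$
Since $h$ is bounded, it tends to $0$ as $q\to\infty$ by dominated convergence.

(4) The function \eqref{phi} has every time period that $a$ has. So the restricted sets still contain $T^{-1}\ln m(T)$ and $T^{-1}\ln M(T)$, respectively. Under (H3), both numbers tend to $\lambda_{PE}=\lambda'_{PE}$ as $T\to\infty$.
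\end{proof}

\section{An example}

We show that (H3) cannot be omitted from Theorem \ref{thm2}(2). Let $D=\RR$, and let $\kappa$ be a smooth, compactly supported kernel satisfying (H1) with $\int z\kappa(z)\,dz<0$. Fix $\mu>0$ so small that $\theta=\int\kappa(z)e^{\mu z}dz<1$, and put
$$
g(x)=1+e^{\mu x},\qquad a(x)=-\frac{1-\theta}{g(x)} .
$$
Then (H2) holds. The operator $A=K+a+1$ preserves order on $C(\RR)$, and $Ag=(1+\theta)g$. By induction,
$$
0\le A^n1\le\min\{2^n,(1+\theta)^ng\},\qquad\lim_{x\to+\infty}(A^n1)(x)=2^n .
$$
Since $\Phi(t,0)1=e^{-t}\sum_{n\ge0}t^nA^n1/n!$, it follows that
$$
\|\Phi(t,0)1\|=e^t,\qquad(\Phi(t,0)1)(x)\le e^{\theta t}g(x).
$$
The first relation gives $\lambda'_{PE}=\lambda_{PL}=1$. The second, together with \eqref{sub} (which is invariant under adding constants to $a$ and $\lambda$), gives $\lambda\le\theta$ for every $\lambda\in\Lambda_{PE}$. Hence $\lambda_{PE}\le\theta<\lambda'_{PE}$.

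\begin{thebibliography}{99}

\bibitem{BCV} H. Berestycki, J. Coville, and H.-H. Vo, On the definition and the properties of the principal eigenvalue of some nonlocal operators, {\it J. Funct. Anal.}, {\bf 271} (2016), 2701--2751.

\bibitem{BNR} H. Berestycki, G. Nadin, and L. Rossi, Generalized principal eigenvalues for parabolic operators in bounded domains, arXiv:2502.16522.

\bibitem{BR} H. Berestycki and L. Rossi, Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains, {\it Comm. Pure Appl. Math.}, {\bf 68} (2015), 1014--1065.

\bibitem{Co1} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, {\it J. Differential Equations}, {\bf 249} (2010), 2921--2953.

\bibitem{Co2} J. Coville, Harnack type inequality for positive solution of some integral equation, arXiv:1302.1677.

\bibitem{HPS} J. H\'uska, P. Pol\'a\v cik, and M.V. Safonov, Harnack inequalities, exponential separation, and perturbations of principal Floquet bundles for linear parabolic equations, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 24} (2007), 711--739.

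\bibitem{HSV1} V. Hutson, W. Shen, and G.T. Vickers, Estimates for the principal spectrum point for certain time-dependent parabolic operators, {\it Proc. Amer. Math. Soc.}, {\bf 129} (2001), 1669--1679.

\bibitem{HSV2} V. Hutson, W. Shen, and G.T. Vickers, Spectral theory for nonlocal dispersal with periodic or almost-periodic time dependence, {\it Rocky Mountain J. Math.}, {\bf 38} (2008), 1147--1175.

\bibitem{LZ} B.M. Levitan and V.V. Zhikov, Almost Periodic Functions and Differential Equations, Cambridge University Press, 1982.

\bibitem{OS1} M.A. Onyido and W. Shen, Nonlocal dispersal equations with almost periodic dependence. I. Principal spectral theory, arXiv:2011.00306.

\bibitem{OS2} M.A. Onyido and W. Shen, Non-local dispersal equations with almost periodic dependence. II. Asymptotic dynamics of Fisher-KPP equations, arXiv:2111.01274.

\bibitem{RS} N. Rawal and W. Shen, Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications, {\it J. Dynam. Differential Equations}, {\bf 24} (2012), 927--954.

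\bibitem{SLLY} Y.-H. Su, W.-T. Li, Y. Lou, and F.-Y. Yang, The generalised principal eigenvalue of time-periodic nonlocal dispersal operators and applications, {\it J. Differential Equations}, {\bf 269} (2020), 4960--4997.

\bibitem{WZ} M. Wang and L. Zhang, Generalized principal eigenvalue of time-periodic cooperative nonlocal dispersal systems and applications, arXiv:2502.10936.

\bibitem{ZZ} L. Zhang and X.-Q. Zhao, The Collatz--Wielandt spectral theory for order-preserving homogeneous systems with nonlocal dispersal, arXiv:2612.02914.

\end{thebibliography}
\end{document}
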